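\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{itheorem}[theorem]{Informal Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\veep}{\circledast}
\newcommand{\eps}{\varepsilon}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\DeclareMathOperator{\dist}{dist}
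\DeclareMathOperator{\tr}{tr}

\title{Sharp Least Singular Value Bounds\\ for Higher Order Lifts of Smoothed Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tU$ be an arbitrary $n\times m$ matrix plus independent $\mathcal N(0,\rho^2)$ noise, and let $\Phi$ be a projection of rank $R$ on symmetric tensors of order $d$. We study the least singular value of $\Phi$ applied to the $d$th symmetric power of $\tU$. When $R$ is a constant fraction $\delta$ of the ambient dimension, Bhaskara, Evert, Guo, Sinha, Srinivas and Vijayaraghavan proved a lower bound of order $\rho^d(mn)^{-d/2}$ for $m\le c_d\delta n$. We prove a lower bound of order $\rho^d n^{d/2}$ for all $m\le(1-\eps)(1-(1-\delta)^{1/d})n$, with exponentially small failure probability. The order and the range are both optimal.

This follows from a bound of order $\rho^d(\sqrt R-\sqrt{R_*})$, where $R_*$ is the exact critical rank. The bound is tight up to a factor depending on $d$ and $\delta$ until $m$ is within $O(\sqrt{n\log n})$ of its critical value. Inside that window we prove inverse polynomial bounds up to the exact threshold. The main tool is an uncertainty principle for low-degree polynomials on the orthogonal group. As an application, we certify a dimension-free distance between a smoothed subspace and a variety.
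\end{abstract}

\section{Introduction}

Algebraic algorithms for tensor decomposition, subspace clustering and entanglement certification succeed when a certain matrix built from the input is well conditioned \cite{BCMV,BCPV,JLV,CGKMS}. Smoothed analysis \cite{ST} asks whether this holds after a small random perturbation of a worst-case input. The matrices involved have many more entries than there are random variables, which makes their least singular values hard to control.

A basic matrix of this kind is $\Phi\tU^{\veep d}$. Here $\tU=(\tilde u_1,\dots,\tilde u_m)$ is a \emph{$\rho$-perturbation} of an arbitrary $U\in\R^{n\times m}$, meaning that independent $\mathcal N(0,\rho^2)$ noise is added to each entry. The \emph{lift} $\tU^{\veep d}$ has as columns the symmetrizations of $\tilde u_{i_1}\otimes\dots\otimes\tilde u_{i_d}$ for $i_1\le\dots\le i_d$. The operator $\Phi$ is a fixed orthogonal projection on the space $\Sym^d(\R^n)$ of symmetric tensors, whose dimension is $N_n:=\binom{n+d-1}{d}$.

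The main theorem of Bhaskara, Evert, Guo, Sinha, Srinivas and Vijayaraghavan \cite[Theorem 5.1]{BEGSSV} treats $\Phi$ of rank $\delta N_n$ and $m\le c_d\delta n$, for a small constant $c_d$. It gives
\begin{equation}\label{eq:old}
\smin(\Phi\tU^{\veep d})\ge\Omega\big(\rho^d(mn)^{-d/2}\big)
\end{equation}
with probability $1-\exp(-\Omega(n))$. We know of no later improvement. However, the columns of $\tU^{\veep d}$ have length of order $\rho^dn^{d/2}$ already when $U=0$, which is far above \eqref{eq:old}. For $d=1$ and $U=0$ the picture is complete: the least singular value of an $R\times m$ standard Gaussian matrix has order $\sqrt R-\sqrt{m-1}$ \cite{Gordon,DS,RV,Wei}.

\begin{question}\label{qn}
How large can $m$ be, and what is the true order of $\smin(\Phi\tU^{\veep d})$? Is there an analog of $\sqrt R-\sqrt{m-1}$ for lifts?
\end{question}

\subsection{Our Results}

We first answer Question~\ref{qn} in the setting of \cite{BEGSSV}. Put $\theta(\delta):=1-(1-\delta)^{1/d}$.

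\begin{itheorem}\label{ithm:prop}
Fix $d$ and $\delta,\eps\in(0,1)$. If $\Phi$ has rank at least $\delta N_n$ and $m\le(1-\eps)\theta(\delta)n$, then with probability $1-\exp(-\Omega(n))$,
\[
\smin(\Phi\tU^{\veep d})\ge\Omega(\rho^dn^{d/2}).
\]
(See Corollary~\ref{cor:prop}.)
\end{itheorem}

This improves \eqref{eq:old} by a factor $m^{d/2}n^d$. For $U=0$ no projection gives a larger order, because of the column lengths. If $m\ge(1+\eps)\theta(\delta)n$ and $n$ is large, some $\Phi$ of rank at least $\delta N_n$ makes the least singular value zero for every $\tU$.

Our main theorem allows any rank and describes the approach to the threshold. Define the \emph{critical rank}
\[
R_*:=N_n-N_{n-m+1}.
\]
It counts the monomials of degree $d$ that contain one of the first $m-1$ variables. For $d=1$ it equals $m-1$.

\begin{itheorem}\label{ithm:main}
Let $\Phi$ have rank $R>R_*$ and put $\Delta=\sqrt R-\sqrt{R_*}$. Then
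\[
\smin(\Phi\tU^{\veep d})\ge\Omega_d(\rho^d\Delta),
\]
except with probability $O_d(m^d)\exp(-\Omega_d(\Delta^2/n^{d-1}))$. (See Theorem~\ref{thm:main}, and Proposition~\ref{prop:sharp} for a matching upper bound when $m/n$ is bounded away from $1$.)
\end{itheorem}

For example, suppose $\dim\ker\Phi=N_{n-r}$ with $r\le n/2$. Then $R>R_*$ means $m\le r$, and $\Delta$ has order $(\sqrt r-\sqrt{m-1})\,n^{(d-1)/2}$. The failure probability is small once $r-m\ge C_d\sqrt{r\log r}$. For the remaining values of $m$, up to and including $r$, Theorem~\ref{thm:window} gives weaker inverse polynomial bounds. We do not determine the optimal order in this last window.

\paragraph{Related work.}
The qualitative threshold is classical. Injectivity of $\Phi U^{\veep d}$ for generic $U$ when $R>R_*$ is a form of the Eakin--Sathaye theorem \cite{ES}, and follows from Green's hyperplane restriction theorem \cite{Green,Caviglia}. Our results are quantitative versions of that statement. The case $m=1$ is a small ball estimate for a rank-one tensor; see \cite{BCMV,BCPV,HP} for such estimates.

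\subsection{Applications}

Johnston, Lovitz and Vijayaraghavan \cite{JLV} gave an algorithm certifying that a generic subspace avoids a variety. For smoothed subspaces, \cite[Theorem 7.1]{BEGSSV} certifies a distance $\rho^d/n^{O(d)}$. Corollary~\ref{cor:variety} raises this to $\Omega(\rho^d)$, independent of the dimension, throughout the range of Informal Theorem~\ref{ithm:prop}. Corollary~\ref{cor:blocks} similarly improves the bound for concatenated lifts, which \cite{BEGSSV} use to analyze the subspace clustering algorithm of \cite{CGKMS}.

\section{Proof Overview and Techniques}

\paragraph{The loss in leave-one-out.}
The proof of \eqref{eq:old} fixes a direction $v\in\R^m$ and projects away all tensors having a factor in $\tU(v^\perp)$. This controls the single coordinate $\langle x,v^{\otimes d}\rangle$ of a test tensor $x$. It therefore loses a factor $m^{d/2}$, however well the remaining distance is estimated. We use a block version of that projection, as Rudelson and Vershynin \cite{RV} do for rectangular matrices, to reduce to $m\le n/400$. The rest of the proof treats all coordinates of $x$ together.

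\paragraph{From smoothing to a random rotation.}
We condition on half of the noise, and on all but a rotational part of the other half. After a linear change of variables, $\tU$ becomes the map $v\mapsto(v,Vv)$, where $V$ is a Haar orthogonal matrix of size $k=n-m$. The arbitrary matrix $U$ is absorbed into $\Phi$. The lift of $x$ now has $d+1$ components $X_0,\dots,X_d$, where $X_j$ has $V$ applied to $d-j$ of its modes.

\paragraph{An uncertainty principle.}
The worst test tensor $x$ depends on $V$. Take $d=1$. If $x$ is constant, then $Vx$ is spread over all directions. If $Vx$ is constant, then $x$ is spread. In general the spreads of $x$ and $Vx$ add up to about $k$ or more. This is a matrix analog of the ping-pong decomposition of a free group, as used by Powers \cite{Powers}. For general $d$ we measure the spread of $X_j$ by a number $\nu_j$, and show that $\sum_j\nu_j$ is at least about $N_{k+1}=N_n-R_*$.

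Consequently, a reweighted lift of $x$ lies within distance about $\sqrt{R_*}$ of a random vector whose covariance is nearly the identity. A projection of rank $R$ retains length about $\sqrt R$ of that vector. The triangle inequality gives $\sqrt R-\sqrt{R_*}$.

\paragraph{Low-degree test tensors.}
We prove the uncertainty principle when $x$ is a low-degree polynomial in $V$, using the contraction operators of Brauer \cite{Brauer} and their sums \cite{Nazarov}. Chebyshev polynomials then give a tail bound. Bounding a random matrix through its action on low-degree polynomials is also the approach of Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW} to norms of Gaussian series.

\section{Preliminaries}

The constants $c,C>0$ and those in $O(\cdot)$ depend only on $d$, unless indicated otherwise, and may change between occurrences. Tensors carry the Euclidean norm. We use
\[
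\frac{i^d}{d!}\le N_i\le i^d,\qquad \frac{i^{d-1}}{(d-1)!}\le N_i-N_{i-1}\le i^{d-1},
\]
and the fact that these increments are nondecreasing in $i$.

\paragraph{Distance to the kernel.}
For a subspace $K\subseteq\Sym^d(\R^n)$ and $Z\in\R^{n\times m}$, put
\[
\sigma(K,Z):=\min\{\dist(Z^{\otimes d}x,K):x\in\Sym^d(\R^m),\ \|x\|=1\}.
\]
We have $Z^{\veep d}=Z^{\otimes d}I_m^{\veep d}$. The columns of $I_m^{\veep d}$ form an orthogonal basis of $\Sym^d(\R^m)$ with lengths in $[1/\sqrt{d!},1]$. Hence, for $K=\ker\Phi$,
\[
\sigma(K,Z)/\sqrt{d!}\le\smin(\Phi Z^{\veep d})\le\sigma(K,Z),
\]
and it suffices to study $\sigma(K,Z)$. When $K$ has codimension $R>R_*$ we write
\begin{equation}\label{eq:params}
b:=n-m+1,\qquad s:=R-R_*=N_b-\dim K,\qquad a:=s/b^{d-1}.
\end{equation}
Then $a\le b$ and $s/(2\sqrt R)\le\Delta\le s/\sqrt R$.

\paragraph{Gaussian estimates.}
We use three known facts.
\begin{enumerate}
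\item[(G1)] \cite[Theorem II.13]{DS} For $k\ge m$ and $t>0$, all singular values of a $k\times m$ standard Gaussian matrix are within $\sqrt m+t$ of $\sqrt k$, except with probability $2e^{-t^2/2}$.
\item[(G2)] \cite{CW} A nonzero polynomial $f$ of degree at most $2d$ in independent Gaussians satisfies $\Pr[|f|\le t\,\E|f|]\le Ct^{1/(2d)}$ for all $t>0$.
\item[(G3)] \cite{Wei} For each $1\le j\le m$, the $j$th smallest singular value of an $m\times m$ standard Gaussian matrix is at most $Cj/\sqrt m$ with probability at least $0.99$.
\end{enumerate}

\section{Lifts of the Graph of a Random Rotation}\label{sec:graph}

In this section $1\le m\le k$ and $n=m+k$, so $R_*=N_n-N_{k+1}$. Regard $\R^m$ as a subspace of $\R^k$, and put
\[
\cB_j:=\Sym^j(\R^m)\otimes\Sym^{d-j}(\R^k)\subseteq(\R^k)^{\otimes d},\qquad \cB:=\bigoplus_{j=0}^d\cB_j,
\]
where the direct sum is external. There is an isometry of $\Sym^d(\R^m\oplus\R^k)$ onto $\cB$ given by
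\begin{equation}\label{eq:iso}
(y,z)^{\otimes d}\longmapsto\Big(\tbinom dj^{1/2}\,y^{\otimes j}\otimes z^{\otimes(d-j)}\Big)_{j=0}^d .
\end{equation}
For $V$ in the orthogonal group $\OO(k)$ and $x\in\Sym^d(\R^m)$, let
\[
X_j:=(I^{\otimes j}\otimes V^{\otimes(d-j)})x\in\cB_j .
\]

\begin{theorem}\label{thm:graph}
Let $\Pi$ be an orthogonal projection on $\cB$ of rank $R=R_*+s$, where $s\ge1$. Put $\lambda_0=k^{d/2}$ and $\lambda_j=\sqrt R$ for $j\ge1$. Define $M(V):\Sym^d(\R^m)\to\cB$ by $M(V)x=\Pi(\lambda_jX_j)_{j=0}^d$. For Haar distributed $V\in\OO(k)$,
\[
\Pr\Big[\smin(M(V))\le\frac{cs}{\sqrt R}\Big]\le Cm^d\exp\Big(-\frac{cs^2}{Rk^{d-1}}\Big).
\]
\end{theorem}

\subsection{Polynomials as tensors}

Fix an integer $q$ with $d\le q\le k$. Let $\cH_q\subseteq L^2(\OO(k))$ consist of the polynomials of degree at most $q$ in the entries of $V$. The group $\OO(k)\times\OO(k)$ acts on it by $f(V)\mapsto f(g_1^{-1}Vg_2)$. Put
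\[
\cF:=\bigoplus_{t=0}^q(\R^k\otimes\R^k)^{\otimes t}.
\]
The $t$th summand has $t$ \emph{left slots}, on which $g_1$ acts, and $t$ \emph{right slots}, on which $g_2$ acts. The map $\mathsf{ev}:\cF\to\cH_q$ sending $(\phi_t)_t$ to $V\mapsto\sum_t\langle\phi_t,V^{\otimes t}\rangle$ is an equivariant surjection. Thus $\mathsf{ev}^*(\mathsf{ev}\,\mathsf{ev}^*)^{-1/2}$ is an equivariant isometric embedding, and we use it to regard $\cH_q$ as a subspace of $\cF$.

A tensor-valued polynomial $X$ is now an element of $(\R^k)^{\otimes d}\otimes\cF$, with $\|X\|^2=\E\|X(V)\|^2$. We call the first $d$ tensor factors \emph{modes}.

Let $\cS_j$ be the collection of sets consisting of $j$ right slots and $d-j$ left slots of a single summand. It is nonempty because $q\ge d$. For $S\in\cS_j$, define a linear map $c_S$ on $\cB_j\otimes\cF$ as follows. It discards the other summands, contracts the first $j$ modes with the right slots of $S$, and contracts the remaining modes with the left slots of $S$. The order of the pairing is immaterial, by the symmetry of $\cB_j$. The output is a tensor on the slots outside $S$.

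The adjoints of these maps produce vectors whose covariance on $\cB$ is nearly the identity.

\begin{lemma}\label{lem:isotropy}
Let $y_S$ be tensors on the slots outside $S$, with $\sum_{S\in\cS_j}\|y_S\|^2=1$ for each $j$. Put $Y_j=\sum_{S\in\cS_j}c_S^*y_S$ and $Y=(Y_j)_j\in\cB\otimes\cF$. For every operator $T$ on $\cB$ with $\|T\|\le1$,
\[
|\langle Y,TY\rangle-\tr T|\le Cqk^{d-1}.
\]
\end{lemma}

\begin{proof}
Consider the term $\langle c_S^*y_S,Tc_{S'}^*y_{S'}\rangle$ with $S\in\cS_j$ and $S'\in\cS_{j'}$. It vanishes unless $S$ and $S'$ lie in the same summand, so assume they do. Extend the block $T^{jj'}:\cB_{j'}\to\cB_j$ by zero to a $k^d\times k^d$ matrix. Index its rows by $(\gamma,\mu)$ and its columns by $(\gamma',\mu')$, where
\[
\gamma,\gamma'\in[k]^{S\cap S'},\qquad \mu\in[k]^{S\setminus S'},\qquad \mu'\in[k]^{S'\setminus S}.
\]
Let $y_S(\mu')$ be the slice of $y_S$ with indices $\mu'$ in the slots $S'\setminus S$, and define $y_{S'}(\mu)$ likewise. The term equals
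\[
\sum_\gamma\sum_{\mu,\mu'}T^{jj'}_{(\gamma,\mu),(\gamma,\mu')}\,\langle y_S(\mu'),y_{S'}(\mu)\rangle .
\]
For $S=S'$ this is $\|y_S\|^2\tr T^{jj}$, and these terms add up to $\tr T$.

For $S\ne S'$, each $\gamma$ selects a submatrix of norm at most $1$. The term is therefore at most $k^{|S\cap S'|}\|y_S\|\|y_{S'}\|$ in absolute value. Given $S$, at most $\binom du(2q)^u$ sets $S'$ have $|S\cap S'|=d-u$. Since $2\|y_S\|\|y_{S'}\|\le\|y_S\|^2+\|y_{S'}\|^2$, these terms contribute at most
\[
(d+1)\sum_{u=1}^d\binom du(2q)^uk^{d-u}\le Cqk^{d-1}.\qedhere
\]
\end{proof}

\subsection{The uncertainty principle}

\begin{lemma}\label{lem:uncertainty}
Let $x\in\Sym^d(\R^m)\otimes\cH_{q-d}$ have norm $1$, and define $X_j\in\cB_j\otimes\cH_q$ pointwise in $V$. Put $\nu_j:=\sum_{S\in\cS_j}\|c_SX_j\|^2$. Then
\[
\sum_{j=0}^d\nu_j\ge\frac{k^d}{d!}-Cqk^{d-1}.
\]
\end{lemma}

\begin{proof}
We express the contractions through derivatives on the group, and then move the derivatives past the factors of $V$. Error terms for operators are in operator norm.

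\emph{Step 1: contraction operators.}
For distinct positions $i,u$ (modes or slots), let $\tau_{iu}$ swap them. Let $e_{iu}$ act on them as $\omega\omega^T$, where $\omega\in\R^k\otimes\R^k$ is the vectorized identity matrix. For distinct $i,i',u$, evaluation on product tensors gives
\begin{equation}\label{eq:brauer}
e_{iu}^2=ke_{iu},\qquad e_{iu}e_{i'u}=e_{iu}\tau_{ii'},\qquad\text{and hence}\qquad\|e_{iu}e_{i'u}\|=k .
\end{equation}
For a mode $i$, let $E_i^L$ and $E_i^R$ be the sums of $e_{iu}$ over the left and right slots, respectively, in each summand of $\cF$.

Either sum $E$ has the form $\Gamma^*\Gamma$, where $\Gamma=(\Gamma_u)_u$ and $\Gamma_u$ contracts $i$ with $u$. We have $\Gamma_u\Gamma_u^*=kI$, while $\Gamma_u\Gamma_{u'}^*$ just relabels a slot when $u\ne u'$. Thus $\|\Gamma\Gamma^*-kI\|\le q$, and
\begin{equation}\label{eq:E}
\|E\|\le2k,\qquad\|E^2-kE\|\le2qk .
\end{equation}

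\emph{Step 2: contractions as derivatives.}
Let $J$ range over the $\binom k2$ antisymmetric matrices having one entry $1$ above the diagonal and no other nonzero entry there. Write $J_i$ for $J$ acting in position $i$. Then
\begin{equation}\label{eq:J}
\sum_JJ_iJ_u=e_{iu}-\tau_{iu}\quad(i\ne u),\qquad\sum_JJ^2=-(k-1)I .
\end{equation}
Let $\partial^L_Jf(V)$ and $\partial^R_Jf(V)$ be the derivatives at $t=0$ of $f(\exp(-tJ)V)$ and $f(V\exp(tJ))$. By equivariance, these extend to $\cF$ as the sums of $J_u$ over the left and right slots, respectively. Therefore
\[
\sL_i:=\sum_JJ_i\partial_J^L=E_i^L+O(q),\qquad\sR_i:=\sum_JJ_i\partial_J^R=E_i^R+O(q).
\]

Fix $W\subseteq[d]$, and let $V^W$ apply $V$ to the modes in $W$. Assign the modes in $W$ to the left side and the others to the right side. Accordingly, put $(A_i,E_i)=(\sL_i,E_i^L)$ for $i\in W$, and $(A_i,E_i)=(\sR_i,E_i^R)$ otherwise.

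Let $F_r=\sum_\phi\prod_{i\le r}e_{i,\phi(i)}$, where $\phi$ ranges over the injections sending each mode $i\le r$ to a slot on its side, and let $F_0=I$. In $F_{r-1}E_r$, apply \eqref{eq:brauer} to the terms in which mode $r$ uses an occupied slot. This gives
\[
F_r=F_{r-1}\Big(E_r-\sum_{\substack{i<r\\ i\text{ on the side of }r}}\tau_{ir}\Big).
\]
The last factor is $A_r+O(q)$ and has norm $O(k)$. So $F_d=A_1\cdots A_d+O(qk^{d-1})$.

Each product in $F_d$ is a contraction of all $d$ modes followed by its adjoint. If $|W|=d-j$, the symmetry of $x$ gives $\langle V^Wx,F_dV^Wx\rangle=j!(d-j)!\,\nu_j$. Summing over $W$, we obtain
\begin{equation}\label{eq:sumnu}
d!\sum_j\nu_j=\sum_{W\subseteq[d]}\langle V^Wx,A_1\cdots A_dV^Wx\rangle+O(qk^{d-1}).
\end{equation}

\emph{Step 3: removing $V^W$.}
Let $y$ be any polynomial with values in $(\R^k)^{\otimes d}$. The product rule gives
\[
\partial_J^R(V^Wy)=V^W\Big(\partial_J^R+\sum_{i'\in W}J_{i'}\Big)y .
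\]
At the point $V$, the left derivative in direction $VJV^T$ equals $-\partial_J^R$. The sum defining $\sL_i$ is unchanged by the orthogonal change of basis $J\mapsto VJV^T$. Hence
\[
(\sL_if)(V)=-\sum_J(VJV^T)_i\,(\partial_J^Rf)(V).
\]
Put $D_i=\sR_i+\sum_{i'\in W\setminus\{i\}}(e_{ii'}-\tau_{ii'})$. For $i\notin W$ the operator $J_i$ commutes with $V^W$, and for $i\in W$ we have $(VJV^T)_iV^W=V^WJ_i$. The last two displays and \eqref{eq:J} give the exact identities
\[
\sR_iV^Wy=V^WD_iy\quad(i\notin W),\qquad \sL_iV^Wy=V^W(k-1-D_i)y\quad(i\in W).
\]
Define
\[
P_i=E_i^R/k,\qquad Q_{ii'}=e_{ii'}/k,\qquad T_{i,W}=P_i+\sum_{i'\in W\setminus\{i\}}Q_{ii'} .
\]
Then $D_i=kT_{i,W}+O(q)$. The operators $D_i$ do not raise degrees, and $V^W$ preserves inner products. So \eqref{eq:sumnu} becomes
\begin{equation}\label{eq:Theta}
d!\sum_j\nu_j=k^d\langle x,\Theta x\rangle+O(qk^{d-1}),\qquad
\Theta:=\sum_{W\subseteq[d]}\prod_{i=1}^d
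\begin{cases}I-T_{i,W}&i\in W,\\ T_{i,W}&i\notin W.\end{cases}
\end{equation}

\emph{Step 4: $\Theta$ is almost at least the identity.}
The operators $P_i$ and $Q_{ii'}$ have norm at most $2$. By \eqref{eq:brauer} and \eqref{eq:E}, each of the following has norm $O(q/k)$, for distinct $i,i',i''$:
\begin{equation}\label{eq:relations}
P_i^2-P_i,\quad Q_{ii'}^2-Q_{ii'},\quad P_iQ_{ii'},\quad Q_{ii'}Q_{ii''},\quad\text{all commutators among the $P$'s and $Q$'s}.
\end{equation}
For example, $[P_i,P_{i'}]=k^{-2}\sum_u[e_{iu},e_{i'u}]$ has norm at most $2q/k$.

Now treat $P_i$ and $Q_{ii'}=Q_{i'i}$ as formal noncommuting variables. Modulo the ideal generated by \eqref{eq:relations}, they generate the algebra of functions on the $0/1$ assignments at which those expressions vanish. Such an assignment consists of a partial matching $\pi_0$ of $[d]$, namely the pairs with $Q_{ii'}=1$, and a value $P_i\in\{0,1\}$ for each unmatched $i$. Matched modes have $P_i=0$.

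At this assignment, the term of $\Theta$ indexed by $W$ is $0$ or $1$. It is $1$ precisely when $W$ contains exactly one element of each matched pair, and its unmatched elements are exactly those with $P_i=0$. Thus $\Theta$ takes the value $2^{|\pi_0|}$. So does
\[
\Theta':=\sum_{\pi}\prod_{\{i,i'\}\in\pi}Q_{ii'},
\]
where $\pi$ ranges over all partial matchings of $[d]$.

It follows that the formal polynomial $\Theta-\Theta'$ lies in the ideal, with a representation depending only on $d$. Substituting the operators gives $\|\Theta-\Theta'\|=O(q/k)$. Each term of $\Theta'$ is an orthogonal projection, and the empty matching contributes $I$. Hence $\langle x,\Theta x\rangle\ge1-O(q/k)$, and \eqref{eq:Theta} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:graph}}

Put $\eta=C_1qk^{d-1}$. Choose $C_1=C_1(d)\ge2^d$ so large that, for all $d\le q\le k$, the error in Lemma~\ref{lem:isotropy} is at most $\eta$, Lemma~\ref{lem:uncertainty} gives $\sum_j\nu_j\ge N_{k+1}-\eta$, and $N_{k+1}-N_k\le\eta$. Now take
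\[
q=\Big\lfloor\frac{s}{8C_1k^{d-1}}\Big\rfloor .
\]
Then $\eta\le s/8$, and $q\le k$ because $s\le N_{k+1}\le(2k)^d$. If $q<6d$, then $s^2/(Rk^{d-1})\le s/k^{d-1}=O(1)$ and the theorem holds by enlarging $C$. Assume $q\ge6d$.

We claim that there are $\alpha=cs/\sqrt R$ and $\beta=C\sqrt R>\alpha$ such that
\begin{equation}\label{eq:lowdeg}
\alpha\|x\|\le\|Mx\|\le\beta\|x\|\qquad\text{for all }x\in\Sym^d(\R^m)\otimes\cH_{q-d},
\end{equation}
where $(Mx)(V)=M(V)x(V)$ and the norms are $L^2$ norms.

\emph{A nearby isotropic vector.}
Let $\|x\|=1$, so that $\|X_j\|=1$ for all $j$. Apply Lemma~\ref{lem:isotropy} with $y_S=c_SX_j/\sqrt{\nu_j}$ for $S\in\cS_j$. If $\nu_j=0$, use any admissible $y_S$ for that $j$. In both cases $\langle Y_j,X_j\rangle=\sqrt{\nu_j}$. Put $\widehat X=(\sqrt{\nu_j}X_j)_j$. Then
\begin{equation}\label{eq:close}
\|Y-\widehat X\|^2=\sum_j\big(\|Y_j\|^2-\nu_j\big)\le(N_n+\eta)-(N_{k+1}-\eta)=R_*+2\eta .
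\end{equation}
Each summand equals $\|Y_j-\sqrt{\nu_j}X_j\|^2\ge0$. Also $\|Y_j\|^2$ is within $\eta$ of $\dim\cB_j$, and $\dim\cB_0=N_k$. Consequently,
\begin{equation}\label{eq:nu}
N_k-R\le\nu_0\le Ck^d,\qquad\nu_j\le N_n-N_k+\eta\le R\quad(j\ge1).
\end{equation}

\emph{The lower bound in \eqref{eq:lowdeg}.}
Let $\Lambda$ multiply $\cB_j$ by $\sqrt{\nu_j}/\lambda_j$. By \eqref{eq:nu}, $\|\Lambda\|\le C$. Let $\Pi'$ be the orthogonal projection with kernel $\Lambda(\ker\Pi)$. It has rank at least $R$, and $\Pi'\Lambda=\Pi'\Lambda\Pi$. Thus $\Pi'\widehat X=\Pi'\Lambda Mx$. The operator $\Pi'$ depends on the polynomial $x$ but not on $V$, so Lemma~\ref{lem:isotropy} applies to it. With \eqref{eq:close}, this gives
\[
C\|Mx\|\ge\|\Pi'Y\|-\|Y-\widehat X\|\ge\sqrt{R-\eta}-\sqrt{R_*+2\eta}\ge\frac{s}{4\sqrt R}.
\]

\emph{The upper bound in \eqref{eq:lowdeg}.}
Lemma~\ref{lem:isotropy}, applied to the compression of $\Pi$ to $\cB_0$, gives $\|\Pi Y_0\|^2\le R+\eta$. By \eqref{eq:close}, $\sqrt{\nu_0}\,\|\Pi X_0\|\le3\sqrt R$. By \eqref{eq:nu},
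\[
N_k\|\Pi X_0\|^2\le(\nu_0+R)\|\Pi X_0\|^2\le10R .
\]
Hence $\|Mx\|\le k^{d/2}\|\Pi X_0\|+\sqrt{dR}\le C\sqrt R$.

\emph{The tail bound.}
Let $\mu$ be the expected empirical spectral distribution of the $N_m\times N_m$ matrix $H=M^TM$. Put $\ell=\lfloor(q-d)/(2d)\rfloor\ge q/(4d)$. If $f$ is a polynomial of degree at most $\ell$, the columns of $f(H)$ have degree at most $q-d$ in $V$. Squaring \eqref{eq:lowdeg} and summing over these columns gives
\[
\alpha^2\int f^2\,d\mu\le\int tf(t)^2\,d\mu(t)\le\beta^2\int f^2\,d\mu .
\]
Let $\mathcal J$ be the compression of multiplication by $t$ to the polynomials of degree at most $\ell$ in $L^2(\mu)$. The display says that its spectrum lies in $[\alpha^2,\beta^2]$. Since $f=f(\mathcal J)1$ for such polynomials, $\int f^2d\mu\le\max_{[\alpha^2,\beta^2]}f^2$.

Take $f(t)=\mathsf T_\ell\big((\beta^2+\alpha^2-2t)/(\beta^2-\alpha^2)\big)$, where $\mathsf T_\ell$ is the Chebyshev polynomial. Then $\int f^2d\mu\le1$. For $t\le\alpha^2/4$, the inequality $\mathsf T_\ell(1+u)\ge\frac12(1+\sqrt{2u})^\ell$ gives $f(t)^2\ge\frac14(1+\alpha/\beta)^{2\ell}\ge\frac14e^{\ell\alpha/\beta}$. Therefore
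\[
\Pr[\smin(M)\le\alpha/2]\le N_m\,\mu([0,\alpha^2/4])\le4m^de^{-\ell\alpha/\beta}.
\]
Finally, $\ell\alpha/\beta\ge cs^2/(Rk^{d-1})$. \qed

\section{Sharp Bounds for Lifts of Smoothed Matrices}\label{sec:lifts}

Throughout this section $1\le m\le n$, the matrix $\tU$ is a $\rho$-perturbation of an arbitrary $U\in\R^{n\times m}$, and $\Phi$ is an orthogonal projection on $\Sym^d(\R^n)$ with rank $R$ and kernel $K$.

\begin{theorem}[Main theorem]\label{thm:main}
There are $c,C>0$ depending only on $d$ such that, whenever $R>R_*$ and $\Delta=\sqrt R-\sqrt{R_*}$,
\[
\Pr\big[\smin(\Phi\tU^{\veep d})\le c\rho^d\Delta\big]\le Cm^d\exp\big(-c\Delta^2/n^{d-1}\big).
\]
\end{theorem}

\begin{corollary}\label{cor:prop}
Let $\delta\in(0,1]$ and $\eps\in(0,1)$. If $R\ge\delta N_n$ and $m\le(1-\eps)\theta(\delta)n$, then with probability at least $1-Cm^d\exp(-c\eps^{2d}\delta n)$,
\[
\smin(\Phi\tU^{\veep d})\ge c\,\eps^d\sqrt\delta\,\rho^dn^{d/2}.
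\]
\end{corollary}

\begin{proof}
Write $\theta=\theta(\delta)\ge\delta/d$. Since $1-\theta+\eps\theta\ge\eps$,
\[
\frac{N_{n-m+1}}{N_n}\ge\Big(1-\frac mn\Big)^d\ge(1-\theta+\eps\theta)^d\ge(1-\theta)^d+\eps^d\theta\ge1-\delta+\frac{\eps^d\delta}{d}.
\]
Thus $R_*\le(1-\eps^d/d)\delta N_n$, so $\Delta\ge\eps^d\sqrt{\delta N_n}/(2d)$. Apply Theorem~\ref{thm:main}.
\end{proof}

We derive Theorem~\ref{thm:main} from part (i) of the next theorem, which also covers ranks close to $R_*$.

\begin{theorem}\label{thm:window}
Suppose $R>R_*$, and define $b,s,a$ by \eqref{eq:params}.
\begin{enumerate}
\item[(i)] For every integer $1\le h\le\min\{m,b\}$,
\[
\Pr\bigg[\smin(\Phi\tU^{\veep d})\le c\rho^d\Big(\frac hm\Big)^{d/2}\frac{s}{\sqrt{(a+h)b^{d-1}}}\bigg]\le Cm^d\exp\Big(-\frac{ca^2}{a+h}\Big).
\]
\item[(ii)] For every $t>0$,
\[
\Pr\big[\smin(\Phi\tU^{\veep d})\le t\rho^d\sqrt s\,m^{-d/2}\big]\le Ct^{1/d}.
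\]
\end{enumerate}
\end{theorem}

Smaller $h$ in (i) trades the size of the bound for a smaller failure probability. Part (ii) is informative even when $R=R_*+1$.

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:window}}

We begin with thin matrices.

\begin{lemma}\label{lem:thin}
If $m\le n/400$ and $R>R_*$, then
\[
\Pr\bigg[\sigma(K,\tU)\le\frac{c\rho^ds}{\sqrt{(a+m)b^{d-1}}}\bigg]\le Cm^d\exp\Big(-\frac{ca^2}{a+m}\Big).
\]
\end{lemma}

\begin{proof}
By scaling, assume $\rho=\sqrt2$. Write $\tU=U+G'+G''$ with independent standard Gaussian matrices $G',G''$. Put $k=n-m$. We apply (G1) three times with $t=\sqrt n/20$.

Projecting $U+G'$ onto a $k$-dimensional subspace orthogonal to the columns of $U$ gives a standard Gaussian matrix. So $\smin(U+G')\ge0.8\sqrt n$, except with probability $2e^{-n/800}$. Condition on such a $G'$. Choose orthonormal coordinates $\R^n=\R^m\oplus\R^k$ in which the first summand is the column space of $U+G'$. Then $\tU$ has an $m\times m$ top block $A$ and an independent $k\times m$ standard Gaussian bottom block $G$.

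By rotation invariance we can write $G=V\iota B$. Here $B=(G^TG)^{1/2}$, the map $\iota:\R^m\to\R^k$ is the inclusion, and $V\in\OO(k)$ is Haar distributed and independent of $(A,B)$. Except with probability $4e^{-n/800}$,
\[
\smin(A)\ge0.65\sqrt n,\qquad 0.8\sqrt n\le\smin(B)\le\|B\|\le1.1\sqrt n .
\]
Condition on such $A$ and $B$. We have
\[
\tU=T\begin{pmatrix}I\\V\iota\end{pmatrix}B,\qquad T=\begin{pmatrix}AB^{-1}&0\\0&I\end{pmatrix},\qquad\smin(T)\ge\tfrac12 .
\]
Identify $\Sym^d(\R^n)$ with $\cB$ by \eqref{eq:iso}. Let $D$ multiply $\cB_j$ by $\binom dj^{1/2}/\lambda_j$, with $\lambda_j$ as in Theorem~\ref{thm:graph}. Since $\lambda_j\le n^{d/2}$, we have $\smin(D)\ge n^{-d/2}$. Moreover,
\[
\tU^{\otimes d}x=T^{\otimes d}D\,(\lambda_jX_j)_j,
\]
where the $X_j$ are formed from $B^{\otimes d}x$.

Let $\Pi$ be the orthogonal projection with kernel $(T^{\otimes d}D)^{-1}K$. It has rank $R$ and does not depend on $V$. For the corresponding $M(V)$,
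\[
\sigma(K,\tU)\ge2^{-d}n^{-d/2}(0.8\sqrt n)^d\,\smin(M(V))=0.4^d\,\smin(M(V)).
\]
Apply Theorem~\ref{thm:graph}, noting that $k<b$ and $R\le s+mn^{d-1}\le C(a+m)b^{d-1}$. The extra failure probability $6e^{-n/800}$ is absorbed because $a^2/(a+m)\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(i)]
If $a<400d$, the claim holds by enlarging $C$. So assume $b\ge a\ge400d$. Replace $h$ by $\min\{m,\max\{d,\lfloor h/400\rfloor\}\}$. This changes $h$ by at most a factor depending on $d$, so it affects only the constants. Now $h\le b/400$, and either $h=m$ or $h\ge d$.

Fix $L\subseteq[m]$ of size $h$, and condition on the columns of $\tU$ outside $L$. Let $\pi$ be the orthogonal projection onto a subspace of dimension $n'=n-m+h$ orthogonal to those columns. In orthonormal coordinates, the projected columns in $L$ form a $\rho$-perturbed $n'\times h$ matrix $Z_L$. Let $x_L$ be the subtensor of $x$ with all indices in $L$. Then $\pi^{\otimes d}\tU^{\otimes d}x=Z_L^{\otimes d}x_L$.

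Choose a subspace $K_L\supseteq\pi^{\otimes d}K$ of $\Sym^d(\R^{n'})$ with $\dim K_L=\dim K$. This is possible since $\dim K<N_b\le N_{n'}$. For all $x$,
\begin{equation}\label{eq:leaveout}
\dist(\tU^{\otimes d}x,K)\ge\sigma(K_L,Z_L)\,\|x_L\| .
\end{equation}
As $n'-h+1=b$, the smaller problem has the same parameters $b,s,a$. Also $h\le n'/400$. Lemma~\ref{lem:thin} gives $\sigma(K_L,Z_L)>c\rho^ds/\sqrt{(a+h)b^{d-1}}$, except with probability $Ch^d\exp(-ca^2/(a+h))$.

If $h=m$, we are done. Otherwise partition $[m]$ into $g\le Cm/h$ groups of size at most $\lfloor h/d\rfloor$. For each $d$-tuple of groups, choose a set $L$ of size $h$ containing their union. Every entry of $x$ occurs in one of these $g^d$ subtensors, so one of them has $\|x_L\|\ge g^{-d/2}\|x\|$. A union bound and \eqref{eq:leaveout} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $a<1$, then $\Delta^2\le s<n^{d-1}$ and the claim holds by enlarging $C$. Otherwise take $h=\min\{m,b\}$. We claim that
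\begin{equation}\label{eq:Rlower}
(m/h)^d(a+h)b^{d-1}\le CR .
\end{equation}
If $m\le b$, this follows from $R=s+R_*\ge ab^{d-1}+(m-1)b^{d-1}/(d-1)!$. If $m>b$, the left side is at most $2m^d$, while $R>R_*\ge N_{m-1}\ge cm^d$.

By \eqref{eq:Rlower}, the threshold in Theorem~\ref{thm:window}(i) is at least $c\rho^ds/\sqrt R\ge c\rho^d\Delta$. Also $a^2/(a+h)\ge cs^2/(Rb^{d-1})\ge c\Delta^2/n^{d-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:window}(ii)]
We use the projection from \cite{BEGSSV} with an exact dimension count, and a random direction as in \cite{SST}.

Fix a unit vector $v\in\R^m$ and condition on the restriction of $\tU$ to $v^\perp$. Let $\pi$ project onto a $b$-dimensional subspace orthogonal to $\tU(v^\perp)$. Then $z=\pi\tU v$ is a $\rho$-perturbed vector in $\R^b$, and
\[
\dist(\tU^{\otimes d}x,K)\ge|\langle x,v^{\otimes d}\rangle|\,D_v,\qquad D_v:=\dist(z^{\otimes d},\pi^{\otimes d}K).
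\]
The subspace $\pi^{\otimes d}K$ has codimension at least $s$ in $\Sym^d(\R^b)$. For a unit symmetric tensor $y$, the degree-$d$ Hermite component of $\langle y,z^{\otimes d}\rangle$ has second moment $d!\rho^{2d}$. Hence $D_v^2$ has conditional mean at least $s\rho^{2d}$, and (G2) gives $\Pr[D_v\le t\rho^d\sqrt s]\le Ct^{1/d}$.

Now take $v=g/\|g\|$, where $g\in\R^m$ is an independent standard Gaussian vector. For each unit $x$ we have $\E\langle x,g^{\otimes d}\rangle^2\ge1$. By (G2) and Markov's inequality for $\|g\|^2$, we get $|\langle x,v^{\otimes d}\rangle|\ge cm^{-d/2}$ with probability at least $1/2$. Apply this conditionally on $\tU$, with $x$ attaining $\sigma(K,\tU)$. It follows that
\[
\tfrac12\,\Pr\big[\sigma(K,\tU)\le t\rho^d\sqrt s\,m^{-d/2}\big]\le\Pr\big[D_v\le t\rho^d\sqrt s/c\big]\le Ct^{1/d}.\qedhere
\]
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
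For each $1\le R\le N_n$ there is an orthogonal projection $\Phi$ of rank $R$ with the following properties.
\begin{enumerate}
\item[(i)] If $R\le R_*$, then $\smin(\Phi Z^{\veep d})=0$ for every $Z\in\R^{n\times m}$.
\item[(ii)] If $R\ge R_*+n^{d-1}$, $m\le(1-\gamma)n$ for some $\gamma>0$, and $U=0$, then $\smin(\Phi\tU^{\veep d})\le C_{d,\gamma}\,\rho^d\Delta$ with probability at least $0.9$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ be the least integer with $N_n-N_{n-r}\ge R$. Let $\Phi$ project onto an $R$-dimensional subspace of the span of the monomial tensors that involve one of the first $r$ coordinates. If $z'$ denotes the first $r$ coordinates of $z\in\R^n$, then
\begin{equation}\label{eq:example}
\|\Phi z^{\otimes d}\|^2\le\|z\|^{2d}-(\|z\|^2-\|z'\|^2)^d\le d\,\|z'\|^2\|z\|^{2d-2}.
\end{equation}
In (i) we have $r\le m-1$. Some unit vector $v$ is annihilated by the first $r$ rows of $Z$, and \eqref{eq:example} gives $\Phi(Zv)^{\otimes d}=0$.

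In (ii), scale so that $\rho=1$, and put $j=r-m+1\ge1$. By the minimality of $r$, and since $N_i/i$ is nondecreasing,
\[
s>N_b-N_{b-(j-1)}\ge(j-1)b^{d-1}/d!.
\]
Together with $s\ge n^{d-1}$ and $b\ge\gamma n$, this gives $j\le C_{d,\gamma}s/n^{d-1}$.

Let $G$ consist of the first $r$ rows of $\tU$. With probability at least $0.99$, some unit $v$ has $\|Gv\|\le Cj/\sqrt r$. Indeed, if $j>m$, then $j>r/2$ and a fixed $v$ works. If $j\le m$, take the span of the $j$ lowest right singular vectors of the top $m\times m$ block. It contains a unit vector annihilated by the other $j-1$ rows, and we apply (G3) and $r<2m$.

Also $\|\tU\|\le C\sqrt n$ with probability at least $0.99$. Since $R\le rn^{d-1}$, \eqref{eq:example} yields
\[
\sigma(K,\tU)\le\frac{Cj\,n^{(d-1)/2}}{\sqrt r}\le\frac{C_{d,\gamma}\,s}{\sqrt R}\le2C_{d,\gamma}\Delta.\qedhere
\]
\end{proof}

\section{Applications: Distance from Varieties and Concatenated Lifts}

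In this section $d$ and $\delta,\eps\in(0,1)$ are fixed, and the constants in $\Omega(\cdot)$ may depend on them.

\begin{corollary}\label{cor:variety}
Let $\mathcal X\subseteq\R^n$ be the common zero set of a given family of at least $\delta N_n$ linearly independent forms of degree $d$. Suppose the columns of $U$ have length at most $1$, that $\rho\le1$, and that $m\le(1-\eps)\theta(\delta)n$. With probability $1-\exp(-\Omega(n))$, one singular value computation on a matrix of size $n^{O(d)}$ certifies that every unit vector of $\mathcal X$ is at distance $\Omega(\rho^d)$ from the column space of $\tU$.
\end{corollary}

\begin{proof}
We use the certificate of \cite{JLV,BEGSSV}. Let $\Phi$ project onto the span of the forms, viewed as symmetric tensors. Let $\widehat U$ be an orthonormal basis of the column space, and compute $\kappa=\sigma(\ker\Phi,\widehat U)$.

Suppose a unit vector $v\in\mathcal X$ is at distance $t$ from the column space, and let $u$ be a nearest unit vector in that space. Since $\Phi v^{\otimes d}=0$,
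\[
\kappa\le\dist(u^{\otimes d},\R v^{\otimes d})=\sqrt{1-(1-t^2)^d}\le\sqrt d\,t .
\]
So $\kappa/\sqrt d$ is always a valid lower bound. Moreover, $\kappa\ge\sigma(\ker\Phi,\tU)/\|\tU\|^d$. By (G1), $\|\tU\|\le4\sqrt n$ except with probability $2e^{-n/2}$. Corollary~\ref{cor:prop} now gives $\kappa=\Omega(\rho^d)$.
\end{proof}

For instance, the $n_1\times n_2$ real matrices of rank at most one are cut out by $\binom{n_1}2\binom{n_2}2$ independent quadrics, a fraction tending to $1/2$ as $n_1,n_2\to\infty$. So $\Omega(\rho^2)$-robust entanglement can be certified for smoothed subspaces of dimension up to $0.29\,n_1n_2$, once $n_1$ and $n_2$ are large. For this particular variety, a larger range is known for generic subspaces, without a distance guarantee \cite{DWW}.

The last corollary improves the bound $\rho^d/(\sqrt t\,n^{O(d)})$ of \cite[Corollary 5.2]{BEGSSV}, by the same block argument.

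\begin{corollary}\label{cor:blocks}
Let $\tU_1,\dots,\tU_t$ be independent $\rho$-perturbations of arbitrary $n\times m$ matrices. Suppose $\Phi$ is an orthogonal projection of rank at least $tN_m+\delta N_n$, and $m\le(1-\eps)\theta(\delta)n$. With probability $1-\exp(-\Omega(n))$,
\[
\smin\big(\Phi\,[\,\tU_1^{\veep d}\ \cdots\ \tU_t^{\veep d}\,]\big)\ge\Omega\big(\rho^dn^{d/2}/\sqrt t\big).
\]
\end{corollary}

\begin{proof}
For each $i$, the span of $\ker\Phi$ and the other blocks is independent of $\tU_i$ and has codimension at least $\delta N_n$. Apply Corollary~\ref{cor:prop} to the projection with this kernel, and take a union bound over the $t\le n^d$ indices. Every unit coefficient vector has a block of length at least $1/\sqrt t$, and the projection for that block gives the bound.
\end{proof}

\end{document}
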